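\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{Willmore tori in quaternionic projective space}
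\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Euler--Lagrange equation of the Willmore energy for arbitrary holomorphic curves in $\HP^n$. In positive genus it is weaker than the harmonicity of the canonical complex structure, contrary to what has been stated in the literature.

We then extend the theorems of Leschke--Pedit--Pinkall and Bohle from $S^4$ to $\HP^n$: a Willmore torus of nonzero degree comes from a complex curve and has integer energy, and one of degree zero has finite spectral genus. Conversely, every torus of finite spectral genus in $S^4$ is a projection of a Willmore curve with monodromy.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic curves in $\HP^n$ extend conformal surface theory in $S^4=\HP^1$, and they have a Willmore energy \cite{BFLPP,FLPP}. Its critical points are the Willmore curves. Generalizing the theorems of Bryant \cite{Bry} and Ejiri \cite{Eji}, Leschke \cite{Les} showed that Willmore spheres in $\HP^n$ come from complex curves and have energy in $4\pi\Z$. She works with Frenet curves, whose canonical complex structure $S$ is smooth. Her starting point is the statement, taken from \cite{LP}, that a Frenet curve is Willmore exactly when $S$ is harmonic.

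For tori in $S^4$ there is a dichotomy. Leschke, Pedit and Pinkall \cite{LPP} proved that Willmore tori with nontrivial normal bundle come from complex curves. Bohle \cite{Boh} extended this to constrained Willmore tori and proved that the remaining ones have finite spectral genus, see also Schmidt \cite{Sch}. The purpose of this paper is to establish the dichotomy in $\HP^n$ for every $n$, with no Frenet assumption, and to prove a converse.

The first step is to correct the Euler--Lagrange equation. We show that a holomorphic curve is Willmore if and only if the adjoint Dirac equation has a solution satisfying three pointwise conditions (Theorem \ref{t:EL}). This includes the singular points of the space of curves, where the Lagrange multiplier rule does not apply directly. For $n=1$ and fixed conformal structure these are the isothermic surfaces, compare \cite{BPP1,KS,Riv}. A multiplier determines a holomorphic differential, and harmonicity of $S$ means that the multiplier can be chosen without differentials of degree $3,\dots,n+1$. This is automatic in $S^4$ and in genus zero, so the results of \cite{Les} on spheres are not in question. In general it fails: Example \ref{ex:counter} is an unramified Willmore torus in $\HP^3$ whose canonical complex structure is not harmonic.

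Harmonic map methods therefore miss some Willmore curves, and we work with the multiplier instead. On a torus, a nonzero differential produces a holomorphic connection, which forces the degree to vanish. If there is no such differential, the curve comes from complex data. In degree zero the multiplier defines a function on the spectral curve which separates two ends, so the spectral genus is finite (Theorem \ref{t:main}). The idea of attaching such a function to a critical point goes back to \cite{Sch}.

Finally, if monodromy is allowed, Willmore curves account for all tori of finite type: a conformal torus in $S^4$ with trivial normal bundle has finite spectral genus if and only if it is a projection of a Willmore curve in some $\HP^n$ (Theorem \ref{t:converse}). This gives a geometric form to Novikov's principle that finite gap potentials solve variational problems \cite{Nov}.

Our results concern critical points. We do not classify Willmore curves of genus at least two, and we do not determine the least energy of a torus in $\HP^n$ for $n\ge2$.

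\section{Holomorphic curves and the Dirac equation}

We use the theory of \cite{FLPP} in complex notation. Throughout, $M$ is a compact connected Riemann surface, $z=x+iy$ is a local coordinate, and $\del,\dbar$ are the derivatives with respect to $z,\bar z$.

Let $V$ be a flat quaternionic vector bundle of rank $n+1$ over $M$. We regard it as a complex bundle with a parallel antilinear map $j$, $j^2=-1$, and write $V^*$ for the complex dual. A \emph{holomorphic curve} is a quaternionic line subbundle $L\subset V$ with a complex structure $J$ such that its derivative $\delta$ satisfies $*\delta=\delta J$. If $V$ is trivial, this is a map $f:M\to\HP^n$. Otherwise we speak of a curve \emph{with monodromy}.

Let $E^{-1}\subset L$ be the $i$--eigenline of $J$. The condition $*\delta=\delta J$ says that $\dbar$ maps sections of $E^{-1}$ into $L$. The component in $E^{-1}$ is a holomorphic structure. For a local holomorphic frame $u$ of $E^{-1}$ and $v=ju$ we obtain
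\begin{equation}\label{eq:dirac}
\dbar u=-qv,\qquad \del v=\bar q u .
\end{equation}
Globally, $u$ is a section of $E\otimes V$. The quaternionic holomorphic line bundle $L^{-1}$ is $E\oplus\bar E$ with the Dirac equation
\begin{equation}\label{eq:scalar}
\dbar\psi^+=-q\psi^-,\qquad\del\psi^-=\bar q\psi^+
\end{equation}
and the quaternionic structure $\psi^*=(-\overline{\psi^-},\overline{\psi^+})$. The components of $(u,v)$ in a parallel frame solve \eqref{eq:scalar} and span the linear system of the curve. The \emph{degree} and the \emph{Willmore energy} are
\[
d=\deg E,\qquad W=4\int_M|q|^2\,dx\,dy .
\]
If $q=0$, the curve is the twistor projection of a complex holomorphic curve.

All curves are assumed to be \emph{full}, that is, not contained in a proper parallel quaternionic subbundle. Put
\[
\Lambda=\Span_\C\{\del^ku\mid k\ge0\}\subset V .
\]

\begin{lemma}\label{l:span}
If a solution of \eqref{eq:dirac} is full, then $\Lambda+j\Lambda=V$ on an open dense set.
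\end{lemma}

\begin{proof}
By \eqref{eq:dirac}, $\Lambda+j\Lambda$ contains all derivatives of $u$ and $v$. It is therefore parallel on the open dense set where its rank is locally constant. By unique continuation, a parallel form which annihilates $u$ and $v$ on an open set annihilates them everywhere.
\end{proof}

\begin{definition}
A holomorphic curve is \emph{Willmore} if it is critical for $W$ under all smooth variations by holomorphic curves in $V$, the conformal structure of $M$ being allowed to vary. It is \emph{constrained Willmore} if it is critical under the variations which fix the conformal structure.
\end{definition}

In \cite{Les,LP} the variations are through Frenet curves. For a curve without Weierstrass points this makes no difference, because all nearby curves are then Frenet.

\section{Multipliers and holomorphic differentials}

For a section $\alpha$ of $K\otimes E^{-1}\otimes V^*$ we always write $\beta=\overline{\alpha\circ j}$. We call $\alpha$ \emph{adjoint} if it satisfies the two equivalent equations
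\begin{equation}\label{eq:adjoint}
\dbar\alpha=\bar q\beta,\qquad\del\beta=-q\alpha .
\end{equation}

\begin{definition}
Let $\kappa\in\{0,1\}$. A \emph{multiplier of weight $\kappa$} is an adjoint section with
\begin{equation}\label{eq:mult}
\alpha(u)=0,\qquad\alpha(v)=\kappa\bar q .
\end{equation}
It is \emph{free} if in addition $\alpha(\del u)=0$. Its \emph{moments} are the local functions $c_l=\alpha(\del^lu)$, and it is \emph{isotropic} if all moments vanish.
\end{definition}

If $c_0,\dots,c_{k-1}$ vanish identically, then $c_k\,dz^{k+1}$ is independent of the coordinate and of the holomorphic frame. The next lemma shows that both $c_k$ and the following moment are holomorphic.

\begin{lemma}\label{l:moments}
Let $\alpha$ be a multiplier of weight $\kappa$ with $c_0=\dots=c_{k-1}=0$, where $k\ge1$. Then
\[
\beta(\del^lu)=\kappa\,\del^lq\quad(0\le l\le k),\qquad \dbar c_k=\dbar c_{k+1}=0 .
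\]
Moreover, an isotropic multiplier of weight $0$ vanishes.
\end{lemma}

\begin{proof}
Put $d_l=\beta(\del^lu)$. We have $d_0=\kappa q$, and \eqref{eq:adjoint} gives $d_{l+1}=\del d_l+qc_l$. Hence $d_l=\kappa\del^lq$ for $l\le k$, and $d_{k+1}=\kappa\del^{k+1}q+qc_k$. For $l\ge1$, equation \eqref{eq:dirac} yields
\[
\del^l(qv)\equiv(\del^lq)v+|q|^2\del^{l-1}u \mod u,\dots,\del^{l-2}u .
\]
For $l=k$ and $l=k+1$ it follows that
\[
\dbar c_l=\bar qd_l-\alpha(\del^l(qv))=\bar q(d_l-\kappa\del^lq-qc_{l-1})=0 .
\]
If $\kappa=0$ and all $c_l$ vanish, then all $d_l$ vanish. So $\alpha$ annihilates $\Lambda+j\Lambda$, and $\alpha=0$ by Lemma \ref{l:span}.
\end{proof}

\begin{cor}\label{c:degree}
On a sphere every multiplier is isotropic. On a torus every multiplier is isotropic unless $d=0$.
\end{cor}

\begin{proof}
The first nonzero moment $c_k$ is a holomorphic differential, so it cannot exist on a sphere. In the flat coordinate of a torus it is a nonzero constant. A change of holomorphic frame $u\mapsto gu$, $\alpha\mapsto g^{-1}\alpha$ has the effect
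\[
c_{k+1}\mapsto c_{k+1}+(k+1)c_k\,g^{-1}\del g .
\]
Thus the holomorphic forms $c_{k+1}\,dz/((k+1)c_k)$ are the connection forms of a holomorphic connection on $E^{-1}$. This connection is flat, so $d=0$.
\end{proof}

\section{The Euler--Lagrange equation}

We describe the curves near $L$ by the coefficients of their Dirac equation. Let $\mathcal P$ be the real vector space of smooth triples $p=(\nu,b,r)$, where $\nu$ is a Beltrami differential, $b$ is a $(0,1)$--form, and $r$ is a section of the same bundle as $q$. On sections $X$ of $E\otimes V$ put
\[
\DD X=\dbar X+q\,jX,\qquad M_pX=-\nu\,\del X+bX+r\,jX .
\]
In $M_p$ we use the Chern connection of a fixed metric on $E$. For small $p$, a nowhere vanishing solution of $(\DD+M_p)X=0$ spans a holomorphic curve for the conformal structure given by $\dbar-\nu\del$. Every smooth variation of $L$ arises from a smooth family of such pairs $(p,X)$. The energy and its derivative at $p=0$ are
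\[
W(p)=4\int_M\frac{|q+r|^2}{1-|\nu|^2}\,dx\,dy,\qquad W'(p)=8\Re\int_M\bar qr\,dx\,dy .
\]

With respect to the pairing $\langle\alpha,Y\rangle=\Re\int_M\alpha(Y)\,dx\,dy$, the annihilator of the range of the elliptic operator $\DD$ is the finite dimensional space $\mathcal A$ of adjoint sections. We have
\begin{equation}\label{eq:pair}
\langle\alpha,M_pu\rangle=\Re\int_M\big(-\nu\,\alpha(\del u)+b\,\alpha(u)+r\,\alpha(v)\big)\,dx\,dy .
\end{equation}
So $\alpha\in\mathcal A$ is a free multiplier of weight $\kappa$ if and only if $8\langle\alpha,M_pu\rangle=\kappa W'(p)$ for all $p$.

Nonzero multipliers of weight $0$ are the obstruction to the implicit function theorem. We remove it by looking at second order terms. Let $G$ be the Green operator of $\DD$, so that $1-\DD G$ and $1-G\DD$ are projections onto finite dimensional spaces of smooth sections. Define quadratic forms on $\mathcal P$ by
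\[
\mathcal Q_\alpha(p)=-\langle\alpha,M_pGM_pu\rangle .
\]

\begin{lemma}\label{l:index}
If $\alpha\ne0$ is a multiplier of weight $0$, then $\mathcal Q_\alpha$ is negative definite on subspaces of arbitrarily large dimension. These can be chosen inside $\{\nu=b=0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:moments} there is a first moment $c_k$ which is not identically zero, and
\begin{equation}\label{eq:kill}
\alpha(\del^lu)=0\quad(l<k),\qquad \alpha(\dbar^lv)=\overline{\beta(\del^lu)}=0\quad(l\le k).
\end{equation}
Choose a coordinate disc on which $c_k$ is close to a nonzero constant, and a real function $\rho\neq0$ compactly supported in it. For large $\zeta\in\C$ put $e=\exp(\zeta z-\bar\zeta\bar z)$ and $p=(0,0,r)$ with $r=\rho\bar e$.

We solve $\DD X=M_pu=rv$ asymptotically. Define $X_1=0$, $Y_1=-\rho u/\zeta$ and
\[
X_{l+1}=(\dbar X_l+qY_l)/\bar\zeta,\qquad Y_{l+1}=(\bar qX_l-\del Y_l)/\zeta .
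\]
The sums $X'=e\sum_{l\le N}X_l$ and $Y'=e\sum_{l\le N}Y_l$ satisfy
\[
\dbar X'+qY'=O(|\zeta|^{-N}),\qquad \del Y'-\bar qX'=-\bar ru+O(|\zeta|^{-N}).
\]
Hence $X=X'-jY'$ satisfies $\DD X=rv+O(|\zeta|^{-N})$. The integral of $X$ against any fixed smooth section decays faster than every power of $|\zeta|$. Therefore
\[
GM_pu=X+O(|\zeta|^{-N})\quad\text{in }L^2 .
\]
Now $jX=Y'+jX'$. The term $r\,jX'$ contains the oscillating factor $\bar e^2$, so its contribution to $\mathcal Q_\alpha$ is negligible. We get
\[
\mathcal Q_\alpha(p)=-\sum_{l\le N}\Re\int\rho\,\alpha(Y_l)\,dx\,dy+O(|\zeta|^{-N}).
\]

By induction and \eqref{eq:dirac}, $X_l$ is a combination of the $\del^su$ and $\dbar^sv$ with $s\le l-2$, and $Y_l$ equals $(-1)^l\zeta^{-l}\rho\,\del^{l-1}u$ plus such a combination. Taking $N\ge k+2$ and using \eqref{eq:kill}, we find
\[
\mathcal Q_\alpha(p)=(-1)^k\Re\Big(\zeta^{-k-1}\int\rho^2c_k\,dx\,dy\Big)+O(|\zeta|^{-k-2}).
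\]
We fix the argument of $\zeta$ so that the leading term is negative for every $\rho$.

Finally, take any finite number of functions $\rho$ with disjoint supports. Since $X$ is supported in the support of $\rho$, the mixed terms are $O(|\zeta|^{-N})$. So $\mathcal Q_\alpha$ is negative definite on the span of the corresponding $p$ for large $|\zeta|$.
\end{proof}

A zero of a map is \emph{regular} if the derivative there is surjective. We need the following fact from \cite[Lemma 20.8]{AS}: a quadratic map $\mathcal Q:\R^s\to\R^m$ has a regular zero, provided $\lambda\circ\mathcal Q$ has negative index at least $m$ for every nonzero linear form $\lambda$ on $\R^m$.

\begin{theorem}\label{t:EL}
A holomorphic curve is Willmore if and only if it has a free multiplier of weight $1$. It is constrained Willmore if and only if it has a multiplier of weight $1$.
\end{theorem}

\begin{proof}
We prove the first statement. The proof of the second is the same with $\nu=0$ throughout.

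Along a variation we have $\DD\dot u+M_{\dot p}u=0$. A free multiplier of weight $1$ therefore gives $W'(\dot p)=8\langle\alpha,M_{\dot p}u\rangle=0$.

Conversely, let $L$ be Willmore and put
\[
\mathcal K=\{p\in\mathcal P\mid\langle\alpha,M_pu\rangle=0\text{ for all }\alpha\in\mathcal A\}.
\]
It suffices to show that $W'$ vanishes on $\mathcal K$. Indeed, $W'$ is then a linear combination of the finitely many functionals defining $\mathcal K$, and \eqref{eq:pair} provides the multiplier.

For small $p$ in a finite dimensional subspace of $\mathcal P$, the section $u_p=(1+GM_p)^{-1}u$ is smooth, nowhere zero, and depends smoothly on $p$. It solves $(\DD+M_p)u_p=0$ exactly when the element $\Phi(p)\in\mathcal A^*$ given by
\[
\Phi(p)(\alpha)=\langle\alpha,M_pu_p\rangle=\langle\alpha,M_pu\rangle+\mathcal Q_\alpha(p)+O(|p|^3)
\]
vanishes. Write $\mathcal A=\mathcal A_1\oplus\mathcal A_0$, where $\mathcal A_0$ is the space of free multipliers of weight $0$, and accordingly $\Phi=(\Phi_1,\Phi_0)$. The derivative $\Phi_1'$ at $0$ is onto with kernel $\mathcal K$, while $\Phi_0=\mathcal Q+O(|p|^3)$ for the quadratic map $\mathcal Q:\mathcal P\to\mathcal A_0^*$.

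Let $p_0$ be a regular zero of $\mathcal Q|_{\mathcal K}$. The map
\[
(t,p)\mapsto\big(t^{-1}\Phi_1(tp),\,t^{-2}\Phi_0(tp)\big)
\]
extends smoothly to $t=0$, where it equals $(\Phi_1'p,\mathcal Q(p))$. On a suitable finite dimensional subspace, $p_0$ is a regular zero of the latter map. The implicit function theorem gives a curve $tp_0+O(t^2)$ of zeros of $\Phi$, hence a variation of $L$. Thus $W'(p_0)=0$.

It remains to show that the regular zeros span $\mathcal K$. Given $p\in\mathcal K$, let $\mathcal K'\subset\mathcal K$ be the subspace orthogonal to $p$ for all the forms $\mathcal Q_\alpha$, $\alpha\in\mathcal A_0$. It has finite codimension in $\mathcal P$. By Lemma \ref{l:index} and compactness of the unit sphere of $\mathcal A_0$, it contains a finite dimensional subspace on which every $\mathcal Q_\alpha$ with $\alpha\neq0$ has negative index at least $\dim\mathcal A_0$. So $\mathcal Q|_{\mathcal K'}$ has a regular zero. For small $\varepsilon>0$ there is a nearby regular point $p'$ of $\mathcal Q|_{\mathcal K'}$ with $\mathcal Q(p')=-\varepsilon^2\mathcal Q(p)$. Then $p'\pm\varepsilon p$ are regular zeros of $\mathcal Q|_{\mathcal K}$, and $p$ lies in their span.
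\end{proof}

\section{Harmonicity of the canonical complex structure}

Away from the Weierstrass points, which are isolated \cite{FLPP}, the vectors
\begin{equation}\label{eq:basis}
u,\ \del u,\ \dots,\ \del^nu,\quad v,\ \dbar v,\ \dots,\ \dbar^nv
\end{equation}
form a basis of $V$. Let $S$ be $i$ on the span $\Lambda_n$ of the first $n+1$ vectors and $-i$ on $j\Lambda_n$. Then $S$ is adapted to the Frenet flag. Its Hopf fields $A$ and $Q$, evaluated on $\del/\del z$, are the components $j\Lambda_n\to\Lambda_n$ and $\Lambda_n\to j\Lambda_n$ of $\del$. Since
\[
\del\dbar^lv=\dbar^l(\bar qu)\equiv(\dbar^l\bar q)\,u\mod j\Lambda_n\qquad(0\le l\le n),
\]
the field $A$ has image in $L$. Hence $S$ is the canonical complex structure, and
\[
*A=i\,(u\otimes\alpha_S\,dz+v\otimes\beta_S\,d\bar z),
\]
where $\alpha_S$ is defined by
\begin{equation}\label{eq:alphaS}
\alpha_S(\del^lu)=0,\qquad\alpha_S(\dbar^lv)=\dbar^l\bar q\qquad(0\le l\le n).
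\end{equation}
For a Frenet curve, $S$ and $\alpha_S$ are smooth on all of $M$. Recall that $S$ is harmonic if and only if $d{*A}=0$, see \cite[Sec.~3]{Les}.

\begin{prop}\label{p:harm}
The canonical complex structure of a Frenet curve is harmonic if and only if the curve has a multiplier of weight $1$ with $c_0=\dots=c_n=0$.
\end{prop}

\begin{proof}
By \eqref{eq:dirac}, the equation $d{*A}=0$ reads
\[
u\otimes(\bar q\beta_S-\dbar\alpha_S)+v\otimes(\del\beta_S+q\alpha_S)=0 .
\]
It holds exactly when $\alpha_S$ is adjoint, and then $\alpha_S$ is a multiplier as required. Conversely, such a multiplier satisfies \eqref{eq:alphaS} by Lemma \ref{l:moments}, so it equals $\alpha_S$.
\end{proof}

Thus harmonicity implies the Willmore property. The converse holds for $n=1$, and by Corollary \ref{c:degree} for spheres and for tori of nonzero degree. It does not hold in general.

\begin{example}\label{ex:counter}
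Let $\lambda$ run through the eight unit complex numbers
\[
(\pm2\pm i)/\sqrt5,\qquad(\pm1\pm2i)/\sqrt5 .
\]
The functions $e_\lambda=\exp(\lambda z-\bar\lambda\bar z)$ are defined on $M=\C/\pi\sqrt5\,\Z[i]$. Let $V=\C^8$ have the basis $b_\lambda$, and put $jb_\lambda=-\bar\lambda b_{-\lambda}$. Then
\[
u=\sum_\lambda e_\lambda b_\lambda,\qquad v=ju=\sum_\lambda\bar\lambda e_\lambda b_\lambda
\]
solve \eqref{eq:dirac} with $q=1$ and define a holomorphic curve in $\HP^3$. By the Vandermonde determinant, \eqref{eq:basis} is a basis everywhere. So this is a Frenet curve without Weierstrass points.

Let $\lambda_0=(2+i)/\sqrt5$ and put
\[
\alpha=\frac14\sum_{\lambda^4=\lambda_0^4}\lambda\,e_{-\lambda}\,b_\lambda^* .
\]
Then $\beta=\frac14\sum_{\lambda^4=\lambda_0^4}e_{-\lambda}b_\lambda^*=\dbar\alpha$. Moreover $\alpha(v)=1$, $c_0=c_1=c_2=0$ and $c_3=\lambda_0^4$. Hence the curve is Willmore. Geometrically, it projects to a covering of the Clifford torus, and each of its variations projects to a variation of that torus with the same energy, as in \cite[Sec.~3]{Les}.

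On the other hand, $\lambda^4+\bar\lambda^4=-14/25$ for all eight values of $\lambda$. This gives
\[
\dbar^4v=-\tfrac{14}{25}\,v-\del^4v=-\tfrac{14}{25}\,v-\del^3u .
\]
From \eqref{eq:alphaS} we obtain $\beta_S(\dbar^3v)=0$ and
\[
(\dbar\alpha_S)(\dbar^3v)=-\alpha_S(\dbar^4v)=\tfrac{14}{25}.
\]
So $\alpha_S$ is not adjoint, and $S$ is not harmonic.
\end{example}

\section{Willmore curves given by complex data}

In this section $V$ is trivial and $M$ has arbitrary genus $g$. We use the Pl\"ucker formula \cite[Thm.~4.7]{FLPP} together with its equality case \cite[Sec.~3]{BP}. For a linear system $H$ of $L^{-1}$ of quaternionic dimension $N$, possibly with base points,
\begin{equation}\label{eq:pl}
\frac{W}{4\pi}\ \ge\ N\big((N-1)(1-g)-d\big)+\ord H .
\end{equation}
Equality holds if and only if the Hopf field $Q$ of $H$ vanishes away from the Weierstrass points. In that case the dual curve of $H$ is the twistor projection of a holomorphic curve $M\to\CP^{2N-1}$. For $N=1$ this is the degree formula for a single section.

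\begin{definition}
A curve $f:M\to\HP^n$ is of \emph{twistor type} if either $q=0$, or a nonzero subsystem of its linear system attains equality in \eqref{eq:pl}.
\end{definition}

So either $f$ or the dual of a projection of $f$ is the twistor projection of a complex curve, and $W\in4\pi\Z$. For $n=1$ the case $N=1$ gives the Euclidean minimal surfaces with planar ends. This parallels the description of spheres in \cite{Les}.

\begin{prop}\label{p:iso}
A curve $f:M\to\HP^n$ with an isotropic multiplier of weight $1$ is of twistor type.
\end{prop}

\begin{proof}
We may assume $q\not\equiv0$, so that $\alpha\ne0$. The values of $\alpha$ and $\beta$ span a quaternionic subsystem $H\subset V^*$, say of complex dimension $2N$. We replace $V$ by its quotient $H^*$. Then $u$ may have zeros, but it is still full, and now $\alpha$ is full as well.

Let $\Lambda'\subset H$ be the span of all $\del^l\alpha$. Lemma \ref{l:span} applies to \eqref{eq:adjoint} as it does to \eqref{eq:dirac}. So both $\Lambda$ and $\Lambda'$ have dimension at least $N$ on an open dense set. Differentiating the identities $\alpha(\del^lu)=0$ shows that $\Lambda'$ annihilates $\Lambda$. Hence $\dim\Lambda=N$ on that set.

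Away from the Weierstrass points this means $\Lambda=\Lambda_{N-1}$ on a dense subset. Therefore $\Lambda_{N-1}$ is stable under $\del$, that is, $Q=0$.
\end{proof}

\section{The spectral curve}

From now on $M=\C/\Gamma$. If $d=0$, then $E$ is a flat unitary bundle. We trivialize it over $\C$ by a parallel frame. For $h\in\Hom(\Gamma,\C^*)$ we consider solutions $\psi$ of \eqref{eq:scalar} with \emph{monodromy} $h$, that is, holomorphic sections of $L^{-1}$ twisted by $h$. We use the following results of Bohle, Pedit and Pinkall \cite[Secs.~2--5]{BPP2}.

\begin{enumerate}
\item[(S1)] The monodromies of nonzero solutions form a closed one dimensional analytic set. Its normalization $\Sigma$ is the \emph{spectral curve}. There is a holomorphic line bundle $\mathcal L\to\Sigma$ of solutions, whose fibre is the whole solution space outside a discrete set.
\item[(S2)] Either $\Sigma$ is connected of infinite genus with one end, or it has finite genus and is compactified by two points $o$ and $\infty$.
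\item[(S3)] In the second case there is a coordinate $t$ centred at $o$ in which $\mathcal L$ is spanned by
\[
\psi_t=e^{z/t+a(t)\bar z}\,\big((1,0)+O(t)\big),\qquad a(0)=0 .
\]
The function $a$ and the last factor are holomorphic at $t=0$, the latter in the $C^\infty$ topology. At $\infty$ the same holds with $z,\bar z$ and the two components interchanged.
\end{enumerate}

Let $\ell_h:\C\to\R$ be the real linear function with $|h_\gamma|=e^{\ell_h(\gamma)}$ for $\gamma\in\Gamma$. Then $|\ell_h|$ is a proper function on $\Sigma$.

\begin{prop}\label{p:finite}
If a curve of degree zero, possibly with monodromy, has a multiplier of weight $1$, then $\Sigma$ has finite genus.
\end{prop}

\begin{proof}
Let $\psi$ be a solution with monodromy $h$. By \eqref{eq:scalar} and \eqref{eq:adjoint}, the $V^*$--valued form
\[
\omega=\psi^+\alpha\,dz+\psi^-\beta\,d\bar z
\]
is closed. We use the norm $\|\psi\|=\sup e^{-\ell_h}|\psi|$, and write $C$ and $c$ for positive constants independent of $h$ and $\psi$.

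Among two fixed generators of $\Gamma$ and their negatives there is a $\gamma$ with $\ell_h(\gamma)\ge c|\ell_h|$. In a parallel trivialization of $V$ over $\C$, the sections $\alpha$ and $\beta$ grow at most like $e^{C|z|}$. So for large $|\ell_h|$ the integral
\[
w(z)=\int_{-\infty}^0\omega_{z+s\gamma}(\gamma)\,ds
\]
converges. It is the unique primitive of $\omega$ which transforms like $\omega$ under $\Gamma$, and
\begin{equation}\label{eq:small}
\|w(u)\|+\|w(v)\|\le C\,\|\psi\|/|\ell_h| .
\end{equation}

By \eqref{eq:mult} we have $\beta(u)=q$ and $\alpha(v)=\bar q$. Hence
\[
\dbar\big(w(u)\big)=q\psi^--q\,w(v),\qquad\del\big(w(v)\big)=\bar q\psi^++\bar q\,w(u).
\]
This shows that
\[
T\psi=\big(w(u)+\tfrac12\psi^+,\ w(v)-\tfrac12\psi^-\big)
\]
is again a solution with monodromy $h$. By (S1) and continuity, $T$ acts on $\mathcal L$ over $\{|\ell_h|>R\}$, for large $R$, as multiplication by a continuous function $\tau$. From \eqref{eq:small} we get
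\[
|\tau-\tfrac12|\,\|\psi^+\|+|\tau+\tfrac12|\,\|\psi^-\|\le C\,\|\psi\|/|\ell_h| .
\]
After increasing $R$, the set $\{|\ell_h|>R\}$ is therefore the disjoint union of the two open sets $U_\pm=\{|\tau\mp\frac12|<\frac14\}$.

The solution $\psi^*$ has monodromy $\bar h$, and its primitive is $\overline{w\circ j}$. So $T\psi=\tau\psi$ implies $T\psi^*=-\bar\tau\psi^*$. Since $\ell_{\bar h}=\ell_h$, neither $U_+$ nor $U_-$ is relatively compact. Thus $\Sigma$ has at least two ends, and (S2) applies.
\end{proof}

A curve $L\subset V$ is a \emph{projection} of $\tilde L\subset\tilde V$ if a parallel quaternionic linear surjection $\tilde V\to V$ maps $\tilde L$ isomorphically onto $L$, respecting the complex structures. The two curves then have the same Dirac equation, energy and spectral curve.

\begin{theorem}\label{t:converse}
A holomorphic curve $f:\C/\Gamma\to\HP^n$ of degree zero has finite spectral genus if and only if it is a projection of a Willmore curve with monodromy. This applies in particular to conformal immersions into $S^4$ with trivial normal bundle.
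\end{theorem}

\begin{proof}
One direction follows from Theorem \ref{t:EL} and Proposition \ref{p:finite}. For the other, assume that $\Sigma$ has finite genus. The scalar adjoint system
\[
\dbar\varphi^+=\bar q\varphi^-,\qquad\del\varphi^-=-q\varphi^+
\]
is a Dirac equation of degree zero. The twisted Dirac operators have index zero, so the adjoint system has a nonzero solution with monodromy $h^{-1}$ exactly when \eqref{eq:scalar} has one with monodromy $h$. Both systems thus have the spectral curve $\Sigma$. Let $\mathcal L'$ be the line bundle of adjoint solutions.

For $\psi\in\mathcal L$ and $\varphi\in\mathcal L'$ over the same point of $\Sigma$ put
\[
m=(m_1,\dots,m_6)=\big(\varphi^+\psi^+,\ \varphi^-\psi^-,\ \varphi^+\psi^-,\ \varphi^-\psi^+,\ \varphi^+\del\psi^+,\ \varphi^-\dbar\psi^-\big).
\]
These are sections over $M$, and $m_1$ and $m_5$ are functions. Let $\mathcal M$ be the complex span of all such $m$. By (S3), evaluating a component of $m$ at a point of $M$ gives a meromorphic section of $(\mathcal L\otimes\mathcal L')^{-1}$ on the compactified curve, with at most simple poles at $o$ and $\infty$. These sections lie in a finite dimensional space, so $\mathcal M$ is finite dimensional. In particular, $\mathcal M$ contains the Laurent coefficients of $m$ at $o$.

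Inserting (S3) into the two Dirac equations gives
\begin{align*}
\psi_t&=e^{z/t+a\bar z}\,\big(1+O(t),\ t\bar q+O(t^2)\big),\\
\varphi_t&=e^{-z/t-a\bar z}\,\big(1+O(t),\ tq+O(t^2)\big).
\end{align*}
The coefficients of $t^{-1}$, $1$ and $t$ in $m$ therefore have the form
\[
(0,0,0,0,1,0),\qquad(1,0,0,0,f_1,0),\qquad(f_2,0,\bar q,q,f_3,0).
\]
The Dirac equations also show that every element of $\mathcal M$ satisfies
\[
\dbar m_1=\bar qm_4-qm_3,\qquad\dbar m_5=\bar q\,\del m_4-(\del q)\,m_3 .
\]
So $f_1,f_2,f_3$ are holomorphic on $M$, hence constant. Consequently there are finitely many pairs $(\psi_s,\varphi_s)$ with
\begin{equation}\label{eq:trace}
\sum_sm(\psi_s,\varphi_s)=(0,0,\bar q,q,0,0).
\end{equation}

Let $\tilde H$ be the space of solutions on $\C$ spanned by the linear system of $f$ and by all $\psi_s$ and $\psi_s^*$. It is invariant under $\Gamma$ and under $*$. Its dual defines a flat quaternionic bundle $\tilde V$. Evaluation, $u(\psi)=\psi^+$ and $v(\psi)=\psi^-$, defines a full holomorphic curve in $\tilde V$ which projects to $f$. The sections
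\[
\alpha_0=\sum_s\varphi_s^+\otimes\psi_s,\qquad\beta_0=\sum_s\varphi_s^-\otimes\psi_s
\]
with values in $\tilde V^*$ descend to $M$ and solve \eqref{eq:adjoint}, although they need not be related by $j$. By \eqref{eq:trace},
\[
\alpha_0(u)=\alpha_0(\del u)=\beta_0(v)=\beta_0(\dbar v)=0,\qquad\alpha_0(v)=\bar q,\qquad\beta_0(u)=q .
\]
The pair $(-\overline{\beta_0\circ j},\ \overline{\alpha_0\circ j})$ has the same properties. The mean of the two pairs satisfies $\beta=\overline{\alpha\circ j}$, so it is a free multiplier of weight $1$. By Theorem \ref{t:EL} the curve is Willmore.
\end{proof}

\section{Willmore tori in $\HP^n$}

We now collect the results for curves without monodromy. Every Willmore curve is constrained Willmore, so the following theorem covers both notions. By Proposition \ref{p:harm} it also covers all Frenet tori with harmonic canonical complex structure.

\begin{theorem}\label{t:main}
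Let $f:\C/\Gamma\to\HP^n$, $n\ge1$, be a constrained Willmore curve of degree $d$.
\begin{enumerate}
\item If $d\ne0$, then $f$ is of twistor type and $W(f)\in4\pi\Z$. If moreover $f$ is a Frenet curve, its canonical complex structure is harmonic.
\item If $d=0$, then $f$ has finite spectral genus.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t:EL} there is a multiplier of weight $1$. If $d\neq0$, it is isotropic by Corollary \ref{c:degree}, and Propositions \ref{p:iso} and \ref{p:harm} give (1). Part (2) is Proposition \ref{p:finite}.
\end{proof}

Combining this with the Willmore inequality for tori in $S^4$, recently proved by Ni and Wang \cite{NW}, we obtain a gap which is independent of $n$.

\begin{cor}
A constrained Willmore torus in $\HP^n$ has energy $0$, $4\pi$, or at least $2\pi^2$. The value $2\pi^2$ occurs only for the Clifford torus in $\HP^1$.
\end{cor}

\begin{proof}
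For $d\ne0$ this follows from Theorem \ref{t:main}. Let $d=0$. If a nonzero section in the linear system has two zeros, counted with multiplicity, then $W\ge8\pi>2\pi^2$ by \eqref{eq:pl} with $N=1$. Such a section exists if $n\ge2$, and also if $n=1$ and $f$ is not an embedding.

Otherwise $f$ is an embedded torus in $S^4$ with trivial normal bundle, and $W$ is its classical Willmore energy. By \cite[Thm.~1.1]{NW} this is at least $2\pi^2$, with equality only for M\"obius images of the Clifford torus.
\end{proof}

\end{document}
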